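# The inverse problem for Sato–Tate groups of finite-field Mellin transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the groups that occur in Katz's equidistribution theory for Mellin transforms over finite fields. For every prime $p$, a reductive group occurs in characteristic $p$ if and only if its component group is cyclic of order prime to $p$. In particular $F_4$, $E_6$, $E_7$ and $E_8$ occur in every characteristic. The proof uses the Picard–Vessiot theory of difference equations to turn convolution into the tensor product of rational matrices.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, and let $\ell\ne p$ be a prime. A perverse $\overline{\mathbb Q}_\ell$-sheaf on $\mathbb G_m$ is *negligible* if its Euler characteristic is zero. Modulo negligible objects, perverse sheaves form a neutral Tannakian category under convolution, with unit $\delta_1$ [GL, K2].

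A semisimple object $M$ over $k$, pure of weight zero, has two reductive groups $G_{\rm geom}\lhd G_{\rm arith}$. Suppose they are equal. Katz [K2, Ch. 7] proved that the sums
$$\sum_{t\in k'^\times}\chi(t)\operatorname{tr}(\mathrm{Frob}_{k',t}\mid M),\qquad \chi\in\widehat{k'^\times},$$
become distributed, as $[k':k]\to\infty$, like the trace of a Haar-random element of a maximal compact subgroup. The problem of which groups arise is posed by Forey, Fresán and Kowalski among the open problems of [FFK].

**Previous results.**

- Katz showed that objects with finite $G_{\rm geom}$ are punctual, so that $\pi_0(G_{\rm geom})$ is cyclic of order prime to $p$ [K2, Ch. 8]. By explicit constructions he realized classical groups, certain products, and $G_2$. To my knowledge, no example on $\mathbb G_m$ was known for $F_4$, $E_6$, $E_7$ or $E_8$.
- Exceptional groups are known in neighbouring settings. They occur as ordinary monodromy groups of Kloosterman sheaves [HNY], and $E_6$ occurs as a convolution group on certain abelian fivefolds [Kr].
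- For difference equations over $\mathbb C(x)$, van der Put and Singer realized all connected groups [PS]. Feng [Fe] recently realized all groups with cyclic component group. These constructions do not produce sheaves over finite fields.

**Theorem.** *Let $p\neq\ell$ be primes, and let $G\subset GL(V)$ be a reductive group over $\overline{\mathbb Q}_\ell$, not necessarily connected. The following are equivalent.*

1. *$G/G^\circ$ is cyclic of order prime to $p$.*
2. *There are a finite field $k$ of characteristic $p$ and a semisimple perverse sheaf $M$ on $\mathbb G_{m,k}$, pure of weight zero, with $G_{\rm geom}=G_{\rm arith}\cong G$ and with $M$ corresponding to $V$.*

*If $G$ is connected, $M$ can be taken tame and lisse on $\mathbb G_m\smallsetminus\{1\}$.*

The new implication is (1)⇒(2). Thus every compact Lie group whose component group is cyclic of order prime to $p$ is the Sato–Tate group of a Mellin transform in characteristic $p$. The proof does not give $M$ explicitly, nor a bound for $[k:\mathbb F_p]$.

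**Method.** We start from two ideas in Amano's thesis [A]. A difference module is controlled, compatibly with tensor products, by its solutions in any splitting algebra without new constants ([A, Part 3], joint with Masuoka and following Takeuchi). Mellin-type integrals are singled out among the solutions of a difference equation by their growth [A, Part 2].

We use two splitting fields, defined by growth to the right and to the left. Comparing them gives Birkhoff's connection matrix (compare [PS, Ch. 8]). This parametrizes sheaves with a prescribed convolution group by a smooth variety. We then find Frobenius-periodic points on that variety, adapting arguments of de Jong [dJ], Drinfeld [Dr] and Esnault–Kerz [EK].

## 2. Tools

Put $U=\mathbb G_m\smallsetminus\{1\}$, with inclusion $j:U\to\mathbb G_m$. Put $\pi=\pi_1(U(\mathbb C),\frac12)$ and $\Pi=\pi_1^{\rm tame}(U_{\overline{\mathbb F}_p})$.

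**(A) Splitting criterion** [A, Part 3, §8; AM]. Let $\mathfrak M$ be a difference module of rank $r$ over $\mathbb C(x)$, for the shift $x\mapsto x+1$. Let $\mathcal N$ be a difference field extension. The solution space $\operatorname{Hom}(\mathfrak M,\mathcal N)$ has dimension at most $r$ over the constants of $\mathcal N$. If equality holds, a basis forms an invertible $r\times r$ matrix, and we say that $\mathcal N$ *splits* $\mathfrak M$.

**(B) Mellin transform** [LS]. Let $\mathcal M$ be a holonomic $\mathcal D$-module on $\mathbb G_m$. Put $x=-t\partial_t$ and let $t$ act as the shift. Then $\mathfrak M=\mathbb C(x)\otimes_{\mathbb C[x]}\mathcal M$ is a difference module of rank $\chi(\mathbb G_m,\mathcal M)$. This functor is exact and takes convolution to tensor product.

**(C) Specialization** [SGA1, XIII; K1, §4.7]. Lisse sheaves on $U$ over the strict henselization $\mathbb Z_p^{\rm ur}$ are the same as continuous representations of $\Pi$. There is a surjection $\mathrm{sp}:\widehat\pi\to\Pi$. For every open subgroup $\Delta\subset\Pi$, the map $\mathrm{sp}^{-1}\Delta\to\Delta$ is an isomorphism on maximal pro-$\ell$ quotients.

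Over a normal connected base with generic characteristic zero and $\ell$ invertible, consider a lisse sheaf on the complement of disjoint sections of $\mathbb P^1$. Its higher direct images with compact support are lisse.

**(D) De Jong's conjecture** [dJ, Ga]. Let $C$ be a smooth geometrically connected curve over $k$, and let $\mathbb F$ be a finite field of characteristic $\ell>2n$. Every continuous representation $\pi_1(C)\to GL_n(\mathbb F((s)))$ has finite image on the geometric fundamental group. We use Gaitsgory's theorem as it is used in [EK]. Its sheaf-theoretic prerequisites are described in [Ga, §1].

**(E) Weights and companions.** Call a simple perverse sheaf on $\mathbb G_{m,\overline{\mathbb F}_p}$ *periodic* if a power of Frobenius fixes its isomorphism class. It then descends to a finite field, with determinant of finite order on its lisse locus [De, 1.1.14, 1.3.4].

That lisse sheaf is pure of weight zero and has an irreducible companion for every $\ell'\ne p$ [La, VII.6]. The middle extensions are again companions [Fu]. If $L$ is lisse and pure of weight zero on $U$, then $H^1(U_{\overline{\mathbb F}_p},L)$ has weights at least $1$ [De, 3.3.5].

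Grothendieck rings carry the basis of simple objects. A *based embedding* is a ring homomorphism that maps basis injectively into basis. We write $R(G)$ for the representation ring.

**Lemma 1.** *Let $\mathcal C$ be a neutral Tannakian category over an algebraically closed field of characteristic zero. Let $G$ be connected reductive, and let $V\mapsto K_V$ be a based embedding $R(G)\to K_0(\mathcal C)$. Then the $K_V$ generate a tensor category equivalent to $\operatorname{Rep}G$, with $K_V$ corresponding to $V$.*

*Proof.* The image is closed under duals, because the dual of a simple object is the only simple object whose product with it contains the unit. Let $H$ be the group of the semisimple object attached to a faithful representation of $G$. Then $H$ is reductive and $R(H)\cong R(G)$ as based rings.

The ring $R(G)$ has no based subring of finite rank greater than one, so $H$ is connected. By [KLV, Theorem 1.2], the isomorphism comes from an isomorphism $H\cong G$. ∎

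## 3. Convolution and rational matrices

A local system on $U(\mathbb C)$ is a vector space $\Psi$ with automorphisms $T_0,T_1$, the counterclockwise monodromies around $0$ and $1$. Put $T=T_0T_1$, the inverse of the monodromy at $\infty$, and put $D=T_1-1$.

For a linear algebraic group $H$, an *$H$-loop* is an element $P\in H(\mathbb C(u))$ that is regular at $0$ and $\infty$ as a map to $H$, with $P(\infty)=1$. Its values generate a connected closed subgroup $\langle P\rangle$. We write $P_V$ for its image in a representation $V$.

A *loop* is a $GL(V)$-loop for some $V$. Loops form a neutral Tannakian category, whose morphisms are the constant intertwiners. The group of $P$ is $\langle P\rangle$. Let $\mathbf K_{\rm loop}$ be the Grothendieck ring.

**From local systems to loops.** Given $\Psi$, let $V=\operatorname{im}D$. Let $B:V\to\Psi$ be the inclusion, and let $C:\Psi\to V$ be induced by $D$. Define
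$$P_\Psi(u)=1+C(1-uT)^{-1}B .\tag{1}$$
The identity $\det(1+XY)=\det(1+YX)$ gives
$$\det P_\Psi(u)=\det(u-T_0^{-1})/\det(u-T^{-1}).\tag{2}$$

**From loops to local systems.** Given a loop $(V,P)$, consider the $V$-valued rational functions that are regular at $0$ and vanish at $\infty$. Define
$$Bv=(P-1)v,\qquad Cf=f(0),\qquad Tf=(f-f(0))/u .$$
Let $\Psi(P)$ be the span of all $T^iBv$, and put $T_1=1+BC$. The $CT^iB$ are the Taylor coefficients of $P-1$ at $0$.

Modulo polynomials, $T$ is inverse to multiplication by $u$. Hence
$$\Psi(P)\cong (V[u]+P\,V[u])/V[u].\tag{3}$$
Since $\det T_1=\det P(0)\ne0$, this is a local system. The construction is additive and sends trivial loops to zero. We record two immediate consequences.

- The pole order of $P$ at $a\ne0$ is the size of the largest Jordan block of $T$ with eigenvalue $a^{-1}$.
- Let $\kappa_\zeta$ be the rank one system with $T_0=\zeta$ and $T_1=1$. Then
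$$\Psi(P(\zeta u))\cong\Psi(P)\otimes\kappa_\zeta .\tag{4}$$

The next lemma is a form of Kalman's minimal realization theorem.

**Lemma 2.** *These constructions are inverse bijections between irreducible local systems with $T_1\neq1$ and nontrivial irreducible loops.*

*Proof.* Regard $(V,\Psi;B,C,T)$ as a representation of a quiver with two vertices. If $\Psi$ is irreducible, this representation is simple, because $B$ is injective and $C$ is surjective. If $P$ is irreducible, it is simple because $V$ generates it and $\bigcap_i\ker CT^i=0$.

For an idempotent $e$ in an algebra $A$, a simple module $M$ with $eM\ne0$ is determined by $eM$, which is a simple $eAe$-module. At our two vertices, $eAe$ is generated by $T$ and $BC$, and by the $CT^iB$, respectively. The lemma follows. ∎

Let $\mathbf K_{\mathbb C}$ be the convolution Grothendieck ring of perverse sheaves on $\mathbb C^\times$ that are lisse on $U$, modulo negligible objects. Its basis consists of $\delta_1$ and the $j_*\Psi[1]$ with $\Psi$ as in Lemma 2.

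**Proposition 3.** *The map $\delta_1\mapsto1$, $j_*\Psi[1]\mapsto P_\Psi$ is an isomorphism of based rings $\mathbf K_{\mathbb C}\to\mathbf K_{\rm loop}$.*

*Proof.* Only multiplicativity remains to be proved.

*Two splitting fields.* Consider the meromorphic functions on $\mathbb C$ that are holomorphic and polynomially bounded on some right half-plane. Let $\mathcal N_+$ be their field of fractions. Define $\mathcal N_-$ in the same way with left half-planes.

Both fields have constants $\mathbb C$. Indeed, let $f/g\in\mathcal N_+$ be periodic, with value $c$ at a point $x_0$ far to the right. Then $f-cg$ vanishes on $x_0+\mathbb N$, so it is zero by Carlson's theorem.

Let $\mathcal M$ be the simple regular holonomic module whose local system of solutions is $\Psi$. By (B), $\mathfrak M$ has rank $\operatorname{rk}D$. For $s\in\Psi$ and $m\in\mathcal M$, put
$$f_\pm(s)(m)=\int_{\Gamma_\pm}s(m)\,t^x\,\frac{dt}{t}.$$
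The contour $\Gamma_+$ runs along the real axis from $0$ to $\frac12$, goes counterclockwise around $1$, and returns to $0$. The contour $\Gamma_-$ runs from $+\infty$ to $\frac12$ passing just below $1$, goes counterclockwise around $1$, and returns the way it came.

By regularity, the integrals converge for $\pm\operatorname{Re}x\gg0$. Shrinking the circular parts to radius $1/|x|$ shows that they are polynomially bounded there. Integration by parts shows that $f_\pm(s)$ is a solution of $\mathfrak M$.

Put $u=e^{2\pi ix}$. Let $c_0(s)$ and $c_1(s)$ be the same integrals over the closed paths around $0$ and $1$ based at $\frac12$. They are entire in $x$. The integrand has monodromy $uT_0$ and $T_1$ along these paths.

The path around $1$ followed by the path around $0$ is homotopic to a large circle, reached by passing below $1$. It has integral $c_1+c_0T_1$ and monodromy $uT$. Hence
$$\int_0^{1/2}=c_0(uT_0-1)^{-1},\qquad \int_\infty^{1/2}=(c_1+c_0T_1)(uT-1)^{-1},$$
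and therefore
$$f_+=c_1-c_0(uT_0-1)^{-1}D,\qquad f_-=c_1-(c_1+c_0T_1)(uT-1)^{-1}D .$$
So $f_\pm$ continues meromorphically and takes values in $\mathcal N_\pm$. Using $(uT-1)-D=(uT_0-1)T_1$, we obtain
$$f_-=f_+\circ\bigl(1-(uT-1)^{-1}D\bigr).\tag{5}$$

Suppose $f_+(s)=0$, and apply this to $(1-t)^nm$ with $n$ large. The contour then collapses to $(0,1)$, and injectivity of the classical Mellin transform gives $Ds=0$. By the bound in (A), $\ker f_+=\ker D$ and $\mathcal N_+$ splits $\mathfrak M$.

Identify $\Psi/\ker D$ with $V$ by means of $D$. The operator in (5) then induces $P_\Psi(u)$. Thus $\mathcal N_-$ also splits $\mathfrak M$, and the two fundamental matrices differ by $P_\Psi(u)$.

*Multiplicativity.* Take two such modules $\mathcal M,\mathcal M'$. Tensor products of fundamental matrices are fundamental matrices. So both fields split $\mathfrak M\otimes\mathfrak M'$, with connection matrix $P_\Psi\otimes P_{\Psi'}$.

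By (B), this module has a filtration whose quotients are the Mellin transforms of the non-negligible constituents of the convolution. By the dimension bound in (A), both solution functors are exact on this filtration. In adapted bases the connection matrix is therefore block triangular, with the connection matrices of the constituents on the diagonal.

Identify the two solution spaces by the value of the connection matrix at $u=\infty$. We find that $P_\Psi\otimes P_{\Psi'}$ is conjugate to a block triangular loop whose diagonal blocks are the loops of the constituents. The constituent $\delta_1$ has trivial Mellin transform and contributes $1$. ∎

## 4. Characteristic $p$

Fix an isomorphism $\mathbb C\cong E:=\overline{\mathbb Q}_\ell$. A local system is *admissible* if it comes from a continuous $E$-representation of $\Pi$. A semisimple loop $P$ is admissible if $\Psi(P)$ is.

In the convolution Grothendieck ring over $\overline{\mathbb F}_p$, let $\mathbf K_p$ be the span of the simple objects that are tame and lisse on $U$.

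**Lemma 4.**

1. *$\mathbf K_p$ is a based subring. Specialization identifies it with the span of the admissible irreducible loops in $\mathbf K_{\rm loop}$.*
2. *Let $\mathcal R$ be a complete noetherian local ring with finite residue field of characteristic $\ell$. A continuous representation $\widehat\pi\to GL_n(\mathcal R)$ factors through $\Pi$ if its residual representation does.*
3. *Let $\xi$ be a root of unity of prime order at least $5$ and different from $p$. There is an $SL_2$-loop $Q$ over $\overline{\mathbb Q}$ with $\langle Q\rangle=SL_2$, whose only poles are simple poles at $\xi^{\pm1}$. For $p\nmid n$, the loop $Q(u^n)$ is admissible for every $\ell\neq p$ and every isomorphism $\mathbb C\cong E$.*

*Proof.* (1) The classes $\delta_1$ and $j_!L[1]$, with $L$ tame, span $\mathbf K_p$. Over $t\in U$, the convolution of $j_!L[1]$ and $j_!L'[1]$ is computed by the compactly supported cohomology of $L(z)\otimes L'(t/z)$ on $\mathbb P^1\smallsetminus\{0,1,t,\infty\}$.

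By (C), these cohomology sheaves are lisse on $U$ over $\mathbb Z_p^{\rm ur}$. So they are tame in characteristic $p$, and they lift to their complex counterparts. A class is determined by its restriction to $U$ and its Euler characteristic. Here the Euler characteristic is $\operatorname{rk}L\cdot\operatorname{rk}L'$ in both characteristics. Now apply Proposition 3.

(2) Let $\Delta\subset\Pi$ be the kernel of the residual representation. The image of $\mathrm{sp}^{-1}\Delta$ is a pro-$\ell$ group. By (C), the kernel of $\mathrm{sp}$ acts trivially.

(3) Let $a\ne b$ be roots of unity of order prime to $p$. The loop
$$h_{a,b}=(u-a)/(u-b)$$
corresponds to the rank one system with $T_0=a^{-1}$ and $T=b^{-1}$. It is admissible and periodic.

By (1), the scalar loop $h_{\xi,1}\,h_{\xi^{-1},\xi^{-2}}$ is admissible. By (2) and (3) of §3, its irreducible local system has rank two. The eigenvalues of $T_0$, $T_1$ and $T$ are $\{\xi^{\pm1}\}$, $\{1,\xi^2\}$ and $\{1,\xi^2\}$.

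Tensor this system with the admissible character $T_0=1$, $T_1=\xi^{-1}$. All three operators now have eigenvalues $\xi^{\pm1}$. The resulting loop $Q$ is irreducible of dimension two, has determinant $1$ by formula (2), and has the stated poles. A connected irreducible subgroup of $SL_2$ is $SL_2$.

Finally, restrict $\Psi(Q)$ to $\mathbb G_m\smallsetminus\mu_n$ and push it forward by $t\mapsto t^n$. This can be done over $\mathbb Z_p^{\rm ur}$, so the result is admissible. Its fibre is $\Psi(Q)^{n}$. The new $T_1$ acts as the old one on the first summand and trivially on the others. The new $T$ permutes the summands cyclically, and its $n$th power acts on the first summand as the old $T$. Formula (1) therefore gives $Q(u^n)$. So $\Psi(Q(u^n))$ is a subquotient of an admissible system. ∎

## 5. A smooth family of loops

In §§5–6, $S\neq1$ is a simply connected semisimple group with Lie algebra $\mathfrak s$. We fix an integer $N$ prime to $p$, a pinned automorphism $\theta$ of $S$ with $\theta^N=1$, and a primitive $N$th root of unity $\zeta\in\mathbb C$. All varieties in this section are defined over $\overline{\mathbb Q}$.

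Let $\varphi:SL_2\to S$ be the principal homomorphism attached to the pinning. It is fixed by $\theta$. Its diagonal cocharacter is $\lambda=2\rho^\vee$, and its image $H$ satisfies $\mathfrak s^H=0$.

Let $V_*=\bigotimes_i\mathfrak s_i$ be the tensor product of the simple ideals of $\mathfrak s$. Choose $m\ge\dim V_*$ prime to $p$, and put
$$P_0(u)=\varphi(Q(u^{Nm})),\qquad \Sigma=\{a: a^{Nm}=\xi^{\pm1}\}.$$
By Lemma 4, every $(P_0)_V$ is admissible.

Put $z=u-a$. An $S$-loop has *type* $\nu$ at $a$, for a dominant coweight $\nu$, if it lies in $S[[z]]\,\nu(z)^{-1}S[[z]]$. Its pole order in the representation of highest weight $\mu$ is then $\langle\mu,\nu\rangle$. So the pole orders determine the type.

Let $Y$ be the space of $S$-loops that are regular outside $\Sigma$ and have type $\lambda$ at every point of $\Sigma$. It contains $P_0$.

Let $\mathrm{Gr}_a^\lambda$ be the $S[[z]]$-orbit of $\lambda(z)^{-1}$ in the affine Grassmannian at $a$. It is smooth and irreducible. By Beauville–Laszlo gluing, $\prod_{a\in\Sigma}\mathrm{Gr}_a^\lambda$ parametrizes $S$-bundles on $\mathbb P^1$, trivialized off $\Sigma$, with these relative positions (see [Zh]). The locus where the bundle is trivial is open. On that locus there is a unique global trivialization agreeing with the given one at $\infty$. This identifies $Y$ with an open subvariety of the product. So **$Y$ is smooth and irreducible.**

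The group $S$ acts on $Y$ by conjugation. The formula $(\beta P)(u)=\theta^{-1}(P(\zeta u))$ defines an automorphism $\beta$ of $Y$, with $\beta^N=1$ and $\beta P_0=P_0$.

**Lemma 5.** *There are $S$-stable open sets $Y^{\rm gen}\subset Y^\circ\subset Y$ with the following properties.*

- *$P_0\in Y^\circ$, and $\langle P\rangle$ is reductive for $P\in Y^\circ$.*
- *$\langle P\rangle=S$ for $P\in Y^{\rm gen}$.*
- *The fixed locus $Y^\beta$ is irreducible and meets $Y^{\rm gen}$.*

*Proof.* Let $Y^\circ$ be the set where $\langle P\rangle$ lies in no proper parabolic subgroup. It is open because flag varieties are proper. Such groups are reductive by the Borel–Tits theorem. A reductive subgroup of a proper parabolic centralizes a nontrivial torus, so $\mathfrak s^H=0$ gives $P_0\in Y^\circ$.

Since $\lambda$ is regular, the leading Laurent coefficient of $P_{V_*}$ at $a\in\Sigma$ has rank one. Its image $l_a$ defines a surjection from $\mathrm{Gr}_a^\lambda$ onto the orbit of the highest weight line in $\mathbb P(V_*)$.

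Choose representatives $a_1,\dots,a_{2m}$ of the $\mu_N$-orbits in $\Sigma$. Let $Y^{\rm gen}\subset Y^\circ$ be the open set where any $\dim V_*$ of the lines $l_{a_i}$ span $V_*$.

The automorphism $\beta$ permutes the factors $\mathrm{Gr}_a^\lambda$ freely. So $Y^\beta$ is a nonempty open subset of $\prod_i\mathrm{Gr}^\lambda_{a_i}$. It is therefore irreducible. It meets $Y^{\rm gen}$, because the orbit of the highest weight line is irreducible and spans $V_*$.

Let $P\in Y^{\rm gen}$, and let $V_*=V'\oplus V''$ be a $\langle P\rangle$-stable decomposition. Each leading coefficient preserves both summands and has rank one. So each $l_{a_i}$ lies in a summand. One summand contains at least $m$ of these lines and hence equals $V_*$. Thus $V_*$ is irreducible under $\langle P\rangle$.

It follows that each $\mathfrak s_i$, and each $\mathfrak s_i\otimes\mathfrak s_j$ with $i\ne j$, is irreducible. The first fact shows that $\operatorname{Lie}\langle P\rangle$ surjects onto each $\mathfrak s_i$. The second shows that its image in $\mathfrak s_i\oplus\mathfrak s_j$ is not the graph of an isomorphism. By the Goursat–Ribet lemma, $\langle P\rangle=S$. ∎

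By (3), the dimension of $\Psi(P_V)$ depends only on the types of $P$. So these spaces form a vector bundle on $Y$, with an algebraic action of $\pi$. We obtain $S$-invariant regular functions
$$\tau_{V,\gamma}(P)=\operatorname{tr}(\gamma\mid\Psi(P_V)),\qquad\gamma\in\pi .$$

**Lemma 6.** *The common kernel of the differentials $d\tau_{V,\gamma}$ at $P_0$ is the tangent space to the $S$-orbit. This orbit has dimension $\dim S$.*

*Proof.* The second statement follows from $\mathfrak s^H=0$.

Let $P_\varepsilon\in Y(\mathbb C[\varepsilon])$, with $\varepsilon^2=0$, lie in the common kernel. We have
$$\operatorname{tr}(CT^{i_1}B\cdots CT^{i_r}B)=\operatorname{tr}(T^{i_1}D\cdots T^{i_r}D),$$
and the right side is a linear combination of the $\tau_{V,\gamma}$. So every $\operatorname{tr}_V(P_\varepsilon(u_1)\cdots P_\varepsilon(u_r))$ is independent of $\varepsilon$.

The Zariski closure of the semigroup generated by the $P_\varepsilon(u)$ is a subgroup $H_\varepsilon$ of $S(\mathbb C[\varepsilon])=\mathfrak s\rtimes S$. It maps onto $H$. Each of its elements $(1+\varepsilon A)h$ satisfies $\operatorname{tr}_V(Ah)=0$. Put $\mathfrak n=H_\varepsilon\cap\mathfrak s$, an $H$-submodule. Subtracting two such equations gives
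$$\operatorname{tr}_V(Ah)=0\qquad\text{for all }A\in\mathfrak n,\ h\in H\text{ and }V.$$

Suppose $\mathfrak n\neq0$. All weights of $\lambda$ on $\mathfrak s$ are even, so $\mathfrak n$ contains a vector $A\neq0$ of weight zero. This vector lies in the Cartan subalgebra. The element $h=\lambda(2)$ has trivial stabilizer in the Weyl group. So the quotient map from the maximal torus by the Weyl group is étale at $h$. Hence some character has nonzero derivative $\operatorname{tr}_V(Ah)$, a contradiction.

Thus $H_\varepsilon$ is the graph of an algebraic cocycle $H\to\mathfrak s$. Since $H$ is reductive, the cocycle is a coboundary. So $P_\varepsilon$ is conjugate to $P_0$. ∎

**A slice.** Choose a finite $\theta$-stable set $\mathcal V$ of nontrivial irreducible representations that contains the fundamental ones and suffices for Lemma 6. By finite generation of trace algebras [Pr], choose finitely many
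$$\tau_i=\tau_{V_i,\gamma_i}\qquad(1\le i\le e,\ V_i\in\mathcal V)$$
such that every $\tau_{V,\gamma}$ with $V\in\mathcal V$ is a polynomial in them over $\mathbb Q$. We choose these polynomial identities to hold for all representations of $\pi$ of the relevant ranks.

Put $d=\dim Y-\dim S$. The tangent space to the orbit of $P_0$ is $\beta$-stable. Take local coordinates at $P_0$ that are $\beta$-eigenfunctions, with $\dim S$ of them restricting to coordinates on the orbit. Setting those equal to zero and shrinking gives a smooth affine $\beta$-stable slice $X\subset Y^\circ$ through $P_0$.

The slice has étale coordinates $w_1,\dots,w_d$, which are $\beta$-eigenfunctions vanishing at $P_0$. We may assume that the bundles $\Psi(P_V)$, $V\in\mathcal V$, are trivial on $X$. By Lemma 6, the matrix $(\partial\tau_i/\partial w_j)$ has rank $d$ at $P_0$.

Taking $\beta$-invariants in $T_{P_0}Y=\mathfrak s\oplus T_{P_0}X$ shows that $S^\theta\times X^\beta\to Y^\beta$ is submersive at $(1,P_0)$. By Lemma 5, the component of $X^\beta$ through $P_0$ meets $Y^{\rm gen}$. Choose a regular function $g$ on $X$ that vanishes on $X\smallsetminus Y^{\rm gen}$ but not identically on this component.

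## 6. Frobenius-periodic loops

**Proposition 7.** *For all sufficiently large $\ell$ there is $P\in Y^\beta(E)$ with $\langle P\rangle=S$ such that $P_V$ is admissible and periodic for every irreducible $V$.*

*Proof.*

**Step 1: completion.** Spread out $X$ and all the data above over a ring of algebraic integers with finitely many primes inverted. Take $\ell$ large. In particular, assume that $\ell\nmid pN$, that $\ell$ exceeds twice the ranks of the $\Psi(P_V)$ for $V\in\mathcal V$, and that a $d\times d$ minor of $(\partial\tau_i/\partial w_j)(P_0)$ is a unit at $\ell$.

Completing at the reduction of $P_0$ gives
$$\mathcal R=\mathcal O[[w_1,\dots,w_d]].$$
Here $\mathcal O\subset E$ is the ring of integers of a finite extension of $\mathbb Q_\ell$. Let $\varpi$ be its uniformizer, and let $\mathfrak m$ be the maximal ideal of $\mathcal R$. The $\tau_i$ generate $\mathcal R$ topologically over $\mathcal O$.

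Each point $\eta:\mathcal R\to\overline{\mathbb Z}_\ell$ gives a loop $P_\eta\in X(E)$. Its group is reductive, and equals $S$ if $\eta(g)\ne0$.

For $V\in\mathcal V$ we have a continuous representation $\rho_V$ of $\widehat\pi$ over $\mathcal R$. It is admissible at $w=0$, so it factors through $\Pi$ by Lemma 4(2). By (4),
$$\beta(\operatorname{tr}\rho_{V\circ\theta}(\gamma))=\kappa_\zeta(\gamma)\operatorname{tr}\rho_V(\gamma).\tag{6}$$

Choose a power $q$ of $p$ with $\Sigma\cup\mu_N\subset\mu_{q-1}$. Let $F$ be the automorphism of $\Pi$ given by a lift of the $q$-Frobenius. There are finitely many continuous homomorphisms from $\Pi$ to a given finite group. So, after replacing $q$ by a power, we have $\rho_V\circ F\equiv\rho_V \pmod{\mathfrak m^2}$.

**Step 2: a power of Frobenius acts on $\mathcal R$.** Let $\eta(g)\ne0$ and $n\ge0$. We claim that there is $P'\in Y(E)$ with
$$\Psi(P'_V)\cong\Psi((P_\eta)_V)\circ F^n\qquad\text{for all }V.\tag{7}$$

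Since $\mathcal V$ contains the fundamental representations, Lemma 4(1) shows that $V\mapsto(P_\eta)_V$ is a based embedding $R(S)\to\mathbf K_p$. Frobenius commutes with convolution, so it is a based automorphism of $\mathbf K_p$. Composing with its $n$th power gives another based embedding $R(S)\to\mathbf K_{\rm loop}$. By Lemma 1, this comes from an $S$-loop $P'$ satisfying (7).

The automorphism $F$ sends a tame inertia generator at $\infty$ to a conjugate of its $q$th power. The eigenvalues of $T$ lie in $\mu_{q-1}$, so $T^q$ is conjugate to $T$. Hence $P'_V$ and $(P_\eta)_V$ have the same pole orders for every $V$. The types therefore agree, and $P'\in Y(E)$. This proves the claim.

Let $\mathcal A=\mathcal O[\tau_1,\dots,\tau_e]$, a ring of functions on $Y$. By (7), any polynomial relation among the $\tau_i$ holds among the elements $\operatorname{tr}\rho_{V_i}(F^n\gamma_i)$ at every $\eta$ with $\eta(g)\ne0$. These points are Zariski dense, so the relation holds in $\mathcal R$. We obtain homomorphisms
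$$f_n:\mathcal A\to\mathcal R,\qquad \tau_i\mapsto\operatorname{tr}\rho_{V_i}(F^n\gamma_i).$$
They all agree modulo $\mathfrak m^2$. So they extend to surjections $\widehat{\mathcal A}\to\mathcal R$ from the completion of $\mathcal A$ at a single maximal ideal.

The $\tau_i$ are $S$-invariant, $Y$ is irreducible, and its general orbit has dimension $\dim S$. Therefore
$$\dim\widehat{\mathcal A}\le d+1=\dim\mathcal R .$$
So the kernel of each surjection is a minimal prime of $\widehat{\mathcal A}$. There are finitely many minimal primes. Hence $f_{n'}=\alpha\circ f_n$ for some $n'>n$ and some $\mathcal O$-automorphism $\alpha$ of $\mathcal R$.

By the universal trace identities and continuity, $\alpha(\operatorname{tr}\rho_V(F^n\gamma))=\operatorname{tr}\rho_V(F^{n'}\gamma)$ for all $\gamma\in\Pi$. After replacing $F$ by $F^{n'-n}$, this reads
$$\alpha(\operatorname{tr}\rho_V(\gamma))=\operatorname{tr}\rho_V(F\gamma)\qquad(V\in\mathcal V,\ \gamma\in\Pi).\tag{8}$$

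Since $\kappa_\zeta\circ F=\kappa_\zeta$, equations (6) and (8) show that $\alpha$ commutes with $\beta$. So $\alpha$ acts on
$$\mathcal R'=\mathcal R/(\beta r-r: r\in\mathcal R).$$
As $\ell\nmid N$, this is the power series ring in the $\beta$-invariant coordinates, say $w_1,\dots,w_{d'}$. The image of $g$ in $\mathcal R'$ is nonzero. For $n\ge1$, put
$$I_n=(\alpha^nw_i-w_i:1\le i\le d')\subset\mathcal R'.$$

**Step 3: $\mathcal R'/I_n$ is finite and flat over $\mathcal O$.** Suppose that $\mathcal R'/(\varpi,I_n)$ has positive dimension. Normalizing a one-dimensional integral quotient gives a continuous map $\eta:\mathcal R'\to\mathbb F[[s]]$, with $\mathbb F$ finite. Its image is infinite, and $\eta\alpha^n=\eta$.

By (8) and the Brauer–Nesbitt theorem, $F^n$ fixes the semisimplification of each $\eta\rho_V$. Enlarge the local field $\mathbb F((s))$ so that all constituents $\rho$ are absolutely irreducible. Each then satisfies $\rho\circ F^{r}=A\rho A^{-1}$ for some $r\geq1$ and some matrix $A$.

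The matrix $A$ normalizes the order spanned by $\rho(\Pi)$, so its powers are bounded modulo scalars. After a further finite extension, scale it so that $\det A=1$. Then $A$ lies in a compact group, and $\rho$ extends continuously to an arithmetic fundamental group $\Pi\rtimes\widehat{\mathbb Z}$.

By (D), $\rho(\Pi)$ is finite. So all traces of $\eta\rho_V$ lie in $\mathbb F$. Since traces generate $\mathcal R'$ topologically, $\eta$ has finite image. This is a contradiction.

Thus $\varpi$ and the $d'$ generators of $I_n$ form a system of parameters of the regular local ring $\mathcal R'$. They are therefore a regular sequence. This gives both finiteness and flatness.

**Step 4: $(\mathcal R'/I_n)\otimes E$ is reduced.** Consider an $\mathcal O$-algebra map $\mathcal R'/I_n\to E[\varepsilon]$. It specializes $\rho_V$ to $(1+\varepsilon c)\rho$, where $c$ is a continuous cocycle with values in $\operatorname{End}\rho$.

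The representation $\rho$ is semisimple because $X\subset Y^\circ$. By (8), its constituents are periodic. By (E), it descends to a lisse sheaf that is pure of weight zero, over a finite field whose Frobenius is a power $F^r$ with $n\mid r$.

The linear map
$$H^1(\Pi,\operatorname{End}\rho)\to\{\text{functions on }\Pi\},\qquad c\mapsto\bigl(\gamma\mapsto\operatorname{tr}(c(\gamma)\rho(\gamma))\bigr),$$
is $F^r$-equivariant. Its source embeds in $H^1(U_{\overline{\mathbb F}_p},\operatorname{End}\rho)$, which has weights at least $1$. So $F^r$ has no nonzero fixed vector in the image.

By (8), the function attached to our cocycle is fixed, so it is zero. Thus all traces are independent of $\varepsilon$. Since traces generate $\mathcal R'/I_n$, the given map lands in $E$. All tangent spaces of the finite $E$-algebra $(\mathcal R'/I_n)\otimes E$ therefore vanish, and it is reduced.

**Step 5: conclusion.** Choose $i$ with $g\notin\mathfrak m^i\mathcal R'$. The automorphism $\alpha$ has finite order $n$ on the finite ring $\mathcal R'/\mathfrak m^i\mathcal R'$. Then $I_n\subset\mathfrak m^i\mathcal R'$, so $g\notin I_n$.

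By Steps 3 and 4, there is a point $\eta:\mathcal R'/I_n\to\overline{\mathbb Z}_\ell$ with $\eta(g)\neq0$. The loop $P=P_\eta$ lies in $Y^\beta$ and has group $S$. For $V\in\mathcal V$, the loop $P_V$ is admissible, and it is periodic by (8). Periodic objects span a based subring of $\mathbf K_p$, so the same holds for every irreducible $V$. ∎

We now add a torus and remove the restriction on $\ell$.

**Proposition 8.** *Let $G_1=S\times Z$, with $S$ simply connected semisimple (possibly trivial) and $Z$ a torus. Let $\theta$ be an automorphism preserving both factors and a pinning of $S$, with $\theta^N=1$ and $p\nmid N$. For every $\ell\ne p$ there are a based embedding $V\mapsto K_V$ of $R(G_1)$ into $\mathbf K_p$ and a Kummer sheaf $\kappa$ of order $N$ such that each $K_V$ is periodic and*
$$K_V\otimes\kappa\cong K_{V\circ\theta}.$$

*Proof.* First let $\ell$ be large. Take $P_S$ from Proposition 7, or $P_S=1$ if $S$ is trivial.

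Let $\lambda_i$ be a basis of the cocharacters of $Z$. Choose roots of unity $a_i,b_i$ of order prime to $p$, lying in pairwise distinct cosets of $\mu_N$. Put
$$P_Z(u)=\prod_i\prod_{r\bmod N}\theta^{-r}\lambda_i\bigl(h_{a_i,b_i}(\zeta^ru)\bigr).$$
Then $P_Z(\zeta u)=\theta P_Z(u)$.

For a character $\chi$ of $Z$, the function $\chi(P_Z)$ has order $\langle\chi,\lambda_i\rangle$ at $a_i$. Hence $\langle P_Z\rangle=Z$. Also $\chi(P_Z)$ is a product of loops $h_{a,b}$, so it is admissible and periodic.

The groups $S$ and $Z$ have no nontrivial common quotient, so the loop $(P_S,P_Z)$ generates $G_1$. Lemma 4(1) and formula (4) now give the result for this $\ell$.

For another prime $\ell'\ne p$, fix an isomorphism $\overline{\mathbb Q}_\ell\cong\overline{\mathbb Q}_{\ell'}$. Descents of a periodic simple object are unique up to constant twists and extension of the finite field. So companions give a bijection between periodic simple objects for $\ell$ and for $\ell'$.

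This bijection preserves ranks, lisse loci and Euler characteristics. It therefore preserves negligibility, and it preserves tameness by the Grothendieck–Ogg–Shafarevich formula. Trace functions determine Grothendieck classes over a finite field and turn $!$-convolution into convolution of functions. So the bijection is an isomorphism of based rings. It takes twisting by $\kappa$ to twisting by a Kummer sheaf of the same order. ∎

## 7. Proof of the Theorem

The implication (2)⇒(1) is Katz's. Assume (1).

### 7.1. A cover of $G$

We use the following observation twice.

(∗) *Let $G'$ be reductive, with $\pi_0(G')$ cyclic of order $n$ prime to $p$. Let $h\in G'$ generate $\pi_0(G')$, and suppose that $h^n$ lies in the centre $C$ of $G'^\circ$. Then $hC$ contains an element of finite order prime to $p$.*

Indeed, $h^n$ lies in the diagonalizable group $C^h$, whose identity component is divisible and of finite index. Multiplying $h$ by an element of that component makes its order finite. Its $p$-part is then a power of $h^n$, so it lies in $C$ and can be removed.

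Choose $h\in G$ that generates $\pi_0(G)$ and preserves a pinning of $G^\circ$. By (∗), we may assume that its order $N$ is finite and prime to $p$. If $G$ is connected, take $h=1$.

Let $S$ be the simply connected cover of the derived group of $G^\circ$, and let $Z$ be the connected centre of $G^\circ$. Then $h$ induces an automorphism $\theta$ of $G_1=S\times Z$ as in Proposition 8, and $G$ is a quotient of $G_1\rtimes_\theta\mathbb Z/N$.

### 7.2. The geometric group

Take the objects $K_V$ of Proposition 8. Let $K$ be their sum over a finite $\theta$-stable set of irreducible representations whose sum is faithful. By Lemma 1, the group of $K$ is $G_1$, and $K_V$ corresponds to $V$.

Let $\omega\in\overline{\mathbb F}_p$ be a primitive $N$th root of unity. Let $G'$ be the group of the semisimple object
$$M_1=[N]^*K\oplus\delta_\omega,$$
where $[N]$ is the $N$th power map. The functor $[N]_*$ is an exact tensor functor, and
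$$[N]_*[N]^*K=\bigoplus_{r\bmod N}K\otimes\kappa^r\cong K^{\oplus N}.$$
So $[N]_*$ is restriction along a closed embedding $G_1\subset G'$.

A simple object has $\delta_1$ as a constituent of its direct image exactly when it is some $\delta_{\omega^r}$. The affine variety $G'/G_1$ therefore has a coordinate ring of dimension $N$. Hence $G_1=G'^\circ$, and the character $\delta_\omega$ identifies $\pi_0(G')$ with $\mu_N$.

Let $L$ be a simple object of the category generated by $M_1$, and let $K_V$ be a constituent of $[N]_*L$. By adjunction, $L$ is a summand of $[N]^*K_V$. By the projection formula, $[N]_*L\otimes\kappa\cong[N]_*L$. So the constituents of $[N]_*L$ form exactly the $\theta$-orbit of $V$. By Clifford theory, they also form a $\pi_0(G')$-orbit.

Thus the images of $\langle\theta\rangle$ and $\pi_0(G')$ in $\operatorname{Out}(G_1)$ have the same orbits on dominant weights. Finitely many proper subspaces cannot cover the dominant weights, so these two finite groups are equal.

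We can therefore choose $h'\in G'$ that generates $\pi_0(G')$ and acts on $G_1$ as $\theta$. By (∗), we may assume that its order $N'$ is finite and prime to $p$. Then $N\mid N'$. If $N=1$, take $h'=1$.

Choose a primitive $N'$th root of unity $\omega'$ with $\omega'^{N'/N}=\omega$, and put $M_2=M_1\oplus\delta_{\omega'}$. Its group $G''$ lies in $G'\times_{\mu_N}\mu_{N'}$ and surjects onto both factors. So $G''$ contains $G_1$ and equals this fibre product.

Pairing $h'$ with a suitable generator of $\mu_{N'}$ gives an element of $G''$ of order $N'$. Hence
$$G''\cong G_1\rtimes_\theta\mathbb Z/N',$$
and $G''$ surjects onto $G$.

### 7.3. The arithmetic group

All simple summands $L_i$ of $M_2$ are periodic. By (E), they descend to a finite field $k$, and after constant twists they are pure of weight zero.

The group $G_{\rm arith}$ of this descent is reductive, with normal subgroup $G_{\rm geom}=G''$ [K2, Ch. 6]. The representations of the quotient are the geometrically trivial objects. These are sums of objects $\delta_1\otimes a^{\deg}$. So the quotient is diagonalizable, and its character group is the group $\Lambda$ of scalars $a$ that occur.

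Convolution preserves purity. So $\Lambda$ lies in the divisible group $\Omega$ of algebraic $\ell$-adic units all of whose complex absolute values are $1$. An extension of $k$ of degree $n$ replaces $\Lambda$ by its group of $n$th powers. We may therefore assume that $\Lambda$ is torsion-free.

The quotient is now a torus, and the connected centre $C$ of $G_{\rm arith}$ surjects onto it. Thus $\Lambda\subset X^*(C)$. Extend the inclusion $\Lambda\subset\Omega$ to a homomorphism $b:X^*(C)\to\Omega$. Let $\nu_i$ be the character by which $C$ acts on $L_i$.

If $\delta_1\otimes a^{\deg}$ occurs in a convolution product of the $L_i$ and their duals, then $a$ is the corresponding product of the $b(\nu_i)^{\pm1}$. Replace each $L_i$ by $L_i\otimes b(\nu_i)^{-\deg}$. This preserves purity of weight zero and makes $\Lambda$ trivial. So now
$$G_{\rm arith}=G_{\rm geom}=G''.$$

Finally, let $M$ be the object corresponding to the representation $G''\to G\subset GL(V)$. It is semisimple and pure of weight zero, and both of its groups equal $G$. If $G$ is connected, then $N=N'=1$, so all constituents of $M$ lie in $\mathbf K_p$. In that case $M$ is tame and lisse on $U$. ∎
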